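\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Head-on beams of hard spheres: a counterexample to Boltzmann's equation with a different decay exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two cold beams of elastic spheres stream through each other. Boltzmann's equation predicts that the fraction of spheres that have not collided by time $t$ is at most $1/(1+t)$. We prove from Newton's laws that, in the Boltzmann--Grad limit for thin beams, this fraction is given at every time by an annihilation process with frozen transverse positions, and that it decays as $t^{-1/2+o(1)}$.
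\end{abstract}

\section{Introduction}

Boltzmann's equation assumes that two particles about to collide are independent. For regular initial densities this was justified by Lanford \cite{lanford} for short times, and by Deng, Hani and Ma \cite{dhm} for as long as the solution stays regular. Recent work treats interaction potentials \cite{openai,djw} and some singular data \cite{qi}.

Chen \cite{chen} proposed two head-on parallel beams as a counterexample, arguing that the gain term cannot be evaluated for them. That argument fails, as Section 3 shows. We prove that such beams are nevertheless a counterexample, for a different reason. Parallel particles keep their transverse positions until they collide. A chance excess of one beam in a microscopic lane therefore persists, and it shelters the particles of that lane.

The closest earlier result is due to Matthies and Theil \cite{mt}. For spheres that disappear on contact, they derived the loss-only Boltzmann equation when no mass is concentrated on lines in velocity space. They also showed that it fails at short times for two opposite velocities. Uchiyama \cite{uchiyama} had found a failure for square particles with four velocities. For annihilation on a line, Elskens and Frisch \cite{ef} obtained the decay $t^{-1/2}$. In higher dimensions, with isotropic velocities, Boltzmann's equation is expected to govern the late stages of annihilation \cite{ptd}.

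We go beyond these results in two respects. First, we treat elastic spheres in three dimensions, keep all secondary collisions, and identify the thin-beam limit at every time. Second, we determine its decay exponent, which is $1/2$ rather than Boltzmann's $1$. The value $1/2$ does not follow from the one-dimensional case, because neighbouring lanes overlap and exchange their excess. Controlling this exchange is the main step.

\section{Two setups}

A position is written $(x,y)$, where $x$ lies on a circle $\T$ of length $L$ and $y\in\R^2$. The unit vector along $x$ is ${\bf u}$. We put $\lambda=1/(2\pi)$, which makes the initial collision frequency equal to one. The letters $c,C$ denote positive absolute constants.

\begin{itemize}
\item {\bf Spheres.} Let $0<\eps\le R\le1$. Take two independent Poisson processes of density $\lambda\eps^{-2}$ in the cylinder $\T\times\{|y|<R\}$, with velocities $+{\bf u}$ and $-{\bf u}$, and condition on all distances exceeding $\eps$. Call the result $\xi$. Its points are the centres of spheres of diameter $\eps$, which then move freely in $\T\times\R^2$ and collide elastically. This is the usual grand-canonical state for the datum
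\begin{equation}\label{datum}
f_0=\lambda\,1_{|y|<R}\,(\delta_{\bf u}+\delta_{-\bf u}),
\end{equation}
and an initial-value form of Chen's second setup. The mean number of points before conditioning is $N=R^2L/\eps^2$. Let $U(t)$ be the number of spheres that have touched no other sphere up to time $t$.

\item {\bf Lanes.} Take a Poisson process $\eta$ on $\T\times\R^2\times\{+,-\}$, of density $\lambda$ for each sign. The particle with \emph{label} $(x,y)$ and sign $\pm$ is at $(x\pm t,y)$ at time $t$. Two particles of opposite sign with $|y-y'|<1$ \emph{meet} when their longitudinal positions coincide. If both are then alive, both die. Let $n(t)$ be the probability that a particle added at a given point is alive at time $t$.
\end{itemize}

In the first setup, join two spheres once they have touched, and call the connected components \emph{clusters}. To define the motion for every initial state, we withdraw a whole cluster if one of its spheres touches two others at once, or if its collisions accumulate. This concerns only clusters of three or more spheres, which the proof bounds all together. Any other continuation would do, provided that clusters evolve on their own until they touch and do not gain energy.

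In the second setup we consider only times $t\le L/4$. The meetings of a given particle occur at rate $2\pi\lambda=1$. Hence the mean number of self-avoiding chains of $k$ meetings, starting from that particle and with monotone times in $[0,t]$, is at most $t^k/k!$. So only finitely many particles can influence it, or be influenced by it, and the process is well defined.

Since all speeds are one, the state at time $t$ of a $+$ particle with label $(x,y)$ depends only on the particles with longitudinal labels in $[x,x+2t]$. For a $-$ particle the interval is $[x-2t,x]$. In particular $n(t)$ does not depend on $L$. The law of the process is invariant under translations, and under $x\mapsto-x$ combined with a change of all signs.

\section{Application of Boltzmann's equation}

The equation expected for $\eps^2$ times the empirical measure of the spheres is
\begin{equation}\label{bol}
\partial_tf+v\cdot\nabla f=Q(f,f),
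\end{equation}
where, with $v'=\frac12(v+v_*)+\frac12|v-v_*|\sigma$,
\[
\int\psi\,dQ(f,f)=\frac14\iint|v-v_*|\int_{S^2}[\psi(v')-\psi(v)]\,d\sigma\,f(dv)f(dv_*).
\]
A solution is a nonnegative measure in $v$, depending on time and position, whose gain and loss terms are locally integrable and which satisfies (\ref{bol}) weakly. Delta functions cause no difficulty in this form. For $f=\rho(\delta_{\bf u}+\delta_{-\bf u})$, the gain term is $4\pi\rho^2$ times the uniform probability on the unit sphere.

Consider any solution with the symmetries of (\ref{datum}), so that it is independent of $x$ and invariant under reflection of the longitudinal axis. Its atoms at $\pm{\bf u}$ have the same mass $\rho(t,y)$. The gain term has no atoms, because $v'$ is spread over a sphere whenever $v\ne v_*$. Therefore
\[
\partial_t\rho=-\pi\rho\int|{\bf u}-v_*|\,f(dv_*)\le-2\pi\rho^2 .
\]
The fraction of the total mass that remains in the beams thus satisfies
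\begin{equation}\label{nB}
n_B(t)\le\frac1{1+t}
\end{equation}
for every $R$ and $L$. Equality holds if secondary collisions are dropped, as they are in \cite{chen}.

\section{Application of the lane picture}

\subsection{The decay law}

\begin{theorem}\label{thm1}
For $t\ge0$, $0<\eps\le R\le1$ and $L\ge4(1+t)$,
\[
\E\left|\frac{U(t)}N-n(t)\right|\le Ce^{Ct^2}\Big(R+\frac\eps R\Big).
\]
\end{theorem}

\begin{theorem}\label{thm2}
For all $t\ge0$ we have $n(t)\ge1/(1+t)$. For all $t\ge2$,
\begin{equation}\label{law}
t^{-1/2}\exp\big(-C(\log t)^{2/3}\big)\le n(t)\le8\,t^{-1/2}.
\end{equation}
\end{theorem}

Thus $U(t)/N\to n(t)=t^{-1/2+o(1)}$ whenever $\eps\ll R\ll1$. The failure of (\ref{nB}) also occurs in the ordinary Boltzmann--Grad limit, with the datum held fixed.

\begin{corollary}
Let $t$ be large, and fix $L\ge4(1+t)$ and $R\le e^{-C't^2}$, where $C'$ is a large absolute constant. Then
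\[
\liminf_{\eps\to0}\frac{\E U(t)}N\ge\tfrac12\,t^{-1/2}\exp\big(-C(\log t)^{2/3}\big).
\]
This exceeds Boltzmann's bound by a factor $t^{1/2-o(1)}$. Along no sequence $\eps\to0$ does the rescaled mean empirical measure converge weakly, at all times up to $t$, to a solution of (\ref{bol}) with datum (\ref{datum}).
\end{corollary}

\begin{proof}
The inequality follows from the two theorems. A weak limit has the symmetries of the datum. It gives at least the stated fraction of the mass $R^2L$ to the compact set $\{|y|\le R,\ v=\pm{\bf u}\}$, which contradicts (\ref{nB}).
\end{proof}

The rest of this section proves the two simpler bounds in Theorem \ref{thm2}. The lower bound in (\ref{law}) is proved in Appendix A, and Theorem \ref{thm1} in Appendices B and C.

\subsection{The effect of one particle}

We use three standard facts about a Poisson process of intensity $\mu$ \cite[Chapters 4, 18, 20]{lp}. Write $D_zF$ for the change in a square-integrable functional $F$ when the point $z$ is added.
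\begin{enumerate}
\item The Mecke formula: the mean of a sum over distinct points is the $\mu$-integral of the mean with these points added.
\item The Poincar\'e inequality: $\Var F\le\int\E(D_zF)^2\mu(dz)$.
\item The Harris--FKG inequality: call $F$ \emph{increasing} if $D_zF\ge0$ for $z$ of sign $+$ and $D_zF\le0$ for $z$ of sign $-$. Two increasing functionals have nonnegative covariance.
\end{enumerate}
The next observation is familiar from annihilating systems and stable matchings \cite{crs,hpps}.

\begin{lemma}\label{stab}
Run the annihilation rule twice on finitely many particles, with the same ordered list of meetings. Allow different initial sets of living particles, and extra removals at arbitrary times. Then the number of particles alive in exactly one run is at most its initial value plus the number of extra removals.
\end{lemma}

\begin{proof}
Suppose a meeting kills in one run only. At least one of its two particles was alive in that run only. It ceases to differ, and at most its partner begins to differ. So meetings never increase the count, while a removal increases it by at most one.
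\end{proof}

Now add a particle $z$ to $\eta$. By the same argument, the two evolutions differ at each time by exactly one particle. There is either one more living particle with the sign of $z$, or one fewer with the opposite sign. Let $X_t(z)$ be its label.

This has two consequences. First, the number of living $+$ particles with labels in a given set is increasing, and so is minus the number of living $-$ particles. Second, let $F$ count the living particles, of one sign or of both, with labels in a set $A$. Then $|D_zF|\le1\{X_t(z)\in A\}$, and translation invariance gives
\begin{equation}\label{var}
\Var F\le\int\Prob(X_t(z)\in A)\,\mu(dz)=2\lambda|A|.
\end{equation}

\subsection{Two simple bounds}

Add a $+$ particle and a $-$ particle that are due to meet at time $t$. By the dependence intervals of Section 2, neither affects the state of the other before $t$. Survival of the first is an increasing event, and survival of the second is a decreasing one. So both survive with probability at most $n(t)^2$, the value that Boltzmann's equation assumes. Since meetings occur at rate one, the Mecke formula gives $n'\ge-n^2$, and hence $n(t)\ge1/(1+t)$.

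Next, tile $\R^2$ with square \emph{cells} of side $1/2$, indexed by $i\in\Z^2$. Fix a time $s$ such that $L/s$ is an integer at least $8$, and cut $\T$ into arcs $[bs,(b+1)s)$. Let $P_{i,b}$ and $M_{i,b}$ be the numbers of $+$ and $-$ particles alive at time $s$ with labels in arc $b$ and cell $i$. All these variables have the same law, with mean $\lambda sn(s)/4$.

Every $+$ particle of arc $b$ meets every $-$ particle of arc $b+1$ in the same cell before time $s$. Hence $P_{i,b}M_{i,b+1}=0$, and
\begin{equation}\label{half}
\Prob(P_{i,b}=0)=\Prob(M_{i,b}=0)\ge\tfrac12 .
\end{equation}
By Cauchy--Schwarz and (\ref{var}), $(\E P_{i,b})^2\le\Var P_{i,b}\le\lambda s/2$. This gives $n(s)^2\le16\pi/s$, which proves the upper bound in (\ref{law}).

\section{Conclusions}

For thin head-on beams, Boltzmann's equation has a definite prediction, and Newtonian mechanics contradicts it in the exponent of decay. Three remarks delimit the result.
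\begin{itemize}
\item The beams are exactly parallel. The initial measure has no density in velocity, so there is no conflict with \cite{lanford,dhm}.
\item The thin-beam limit is taken before the long-time limit. We do not obtain the late-time behaviour at fixed $R$, and we do not treat stationary sources.
\item The exponent $1/2$ is exact, but the subpolynomial factor in (\ref{law}) is not determined.
\end{itemize}

\section*{Appendix A: The lower bound on the decay}

Regard the sign as a charge. As in two-species reactions \cite{bl}, an excess of charge forces particles to survive, so we must show that it cannot leak sideways too quickly. With two transverse dimensions, the excess in a disc and the flux through its rim both scale with the radius. This is the marginal case of the Imry--Ma comparison \cite{im}. We gain a factor by using many radii at once, through the logarithmic divergence behind the Mermin--Wagner theorem \cite{mw}.

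Fix $T=2^K$, $L=8T$ and $p=4/3$. Write $\|\cdot\|$ for the $L^p$ norm of a random variable. The time $s$ runs through $1,2,4,\dots,T$.

\subsection*{A.1 A weight on the transverse plane}

Let $\Delta\ge0$ be the lattice Laplacian on $\Z^2$. For $0<\kappa<1$, let $\varphi$ be the convolution kernel of
\[
(\kappa^2+\Delta)^{-1/2}=\pi^{-1/2}\int_0^\infty a^{-1/2}e^{-a\kappa^2}e^{-a\Delta}\,da .
\]
Then $\varphi\ge0$ and $\sum_i\varphi(i)=1/\kappa$. By Plancherel's theorem,
\begin{equation}\label{log}
|\varphi|_2^2:=\sum_i\varphi(i)^2\ge\frac1{4\pi^2}\int_{|\theta|<1}\frac{d\theta}{\kappa^2+|\theta|^2}\ge\frac{\log(1/\kappa)}{2\pi}.
\end{equation}

The discrete Riesz transforms $\nabla\Delta^{-1/2}$ are bounded on $\ell^p(\Z^2)$ \cite{russ,lust}. Moreover,
\[
\Delta^{1/2}(\kappa^2+\Delta)^{-1/2}=(1-H)^{1/2},\qquad H=\kappa^2(\kappa^2+\Delta)^{-1}.
\]
Here $H$ is convolution with a probability, so the binomial series shows that this operator has norm at most $2$ on $\ell^p$. Consequently, for $d\in\mathcal D=\{-2,\dots,2\}^2$, convolution with
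\[
k_d(i)=\varphi(i)-\varphi(i+d)
\]
is bounded on $\ell^p$, uniformly in $\kappa$.

It follows that every stationary random field $Z$ on $\Z^2$ satisfies
\begin{equation}\label{riesz}
\Big\|\sum_ik_d(i)Z(i)\Big\|\le C\,\|Z(0)\| .
\end{equation}
To see this, apply the $\ell^p$ bound to $Z$ restricted to a large square, take expectations of $p$th powers, and divide by the area. The boundary error vanishes in the limit because $k_d$ is summable.

\subsection*{A.2 Charge and flux}

With the notation of Section 4.3, the weighted charge alive at time $s$ is
\[
Q_s=\sum_{i,b}\varphi(i)\,(P_{i,b}-M_{i,b}).
\]
Let $P_b^*$ be independent copies of $P_{0,0}$ at time $s$, one for each of the $L/s$ arcs, and put
\[
S_s=\Big\|\Big(\sum_b(P_b^*)^2\Big)^{1/2}\Big\| .
\]

\begin{lemma}\label{charge}
$\|Q_s\|\ge c\,|\varphi|_2\,S_s$.
\end{lemma}

\begin{proof}
The variables $\varphi(i)P_{i,b}$ and $-\varphi(i)M_{i,b}$ are increasing. By FKG they are associated, meaning that increasing functions of them have nonnegative covariance.

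For a sum of associated variables, the mean of a convex function $h$ does not increase when the terms are replaced by independent copies \cite{ddr}. Indeed, if $V$ is one term, $V^*$ an independent copy and $W$ the sum of the others, Hoeffding's identity gives
\[
\E h(W+V)-\E h(W+V^*)=\iint h''(a+a')\operatorname{Cov}(1_{W>a},1_{V>a'})\,da\,da'\ge0,
\]
and one replaces the terms one at a time. The statement extends to our infinite sum, which converges in $L^2$.

Hence $\|Q_s\|\ge\|\sum_{i,b}\varphi(i)\zeta_{i,b}\|$, where $\zeta_{i,b}=P^*_{i,b}-M^*_{i,b}$ and all starred variables are independent. The $\zeta_{i,b}$ are symmetric, so Khintchine's inequality applies. Following it with the concavity of $a\mapsto a^{p/2}$, for the weights $\varphi(i)^2/|\varphi|_2^2$, we obtain
\[
\|Q_s\|\ge c\,\Big\|\Big(\sum_i\varphi(i)^2\sum_b\zeta_{i,b}^2\Big)^{1/2}\Big\|
\ge c\,|\varphi|_2\,\Big\|\Big(\sum_b\zeta_{0,b}^2\Big)^{1/2}\Big\| .
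\]
Finally, $|\zeta_{0,b}|\ge P^*_{0,b}\,1\{M^*_{0,b}=0\}$. Average over the $M^*_{0,b}$, using Jensen's inequality and (\ref{half}). This shows that the last norm is at least $S_s/2$.
\end{proof}

\begin{lemma}\label{flux}
For $s\le T/2$ we have $\|Q_s-Q_{2s}\|\le C\,S_s$, uniformly in $\kappa$.
\end{lemma}

\begin{proof}
Let $J_d(i)$ count the pairs that die during $(s,2s]$ with the $+$ particle in cell $i$ and the $-$ particle in cell $i+d$. Only $d\in\mathcal D$ can occur, and each $J_d$ is a stationary field. Since $\sum_ik_d(i)=0$,
\[
Q_s-Q_{2s}=\sum_{d\in\mathcal D}\sum_ik_d(i)\,\big[J_d(i)-\E J_d(0)\big].
\]
By (\ref{riesz}) it suffices to bound $\|J_d(0)-\E J_d(0)\|$.

Split $J_d(0)=\sum_bJ_b$ according to the arc containing the label of the $+$ particle. Then $0\le J_b\le P_{0,b}$. Both $J_b$ and $P_{0,b}$ depend only on the particles with longitudinal labels in $[bs,(b+5)s)$. The number of arcs is a multiple of $8$, so the pairs $(J_b,P_{0,b})$ are independent within each residue class of $b$ modulo $8$. For the sum over one class, symmetrization and Khintchine's inequality give
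\[
\Big\|\sum_b(J_b-\E J_b)\Big\|\le2\,\Big\|\Big(\sum_bJ_b^2\Big)^{1/2}\Big\|\le2\,\Big\|\Big(\sum_bP_{0,b}^2\Big)^{1/2}\Big\|\le2S_s .
\]
Summing over the classes and over $d$ proves the lemma.
\end{proof}

\subsection*{A.3 Iteration}

The two lemmas combine to give
\[
\|Q_{2s}\|\ge\big(1-C/|\varphi|_2\big)\,\|Q_s\| .
\]
Choose $\kappa=\exp(-K^{2/3})$. Then $|\varphi|_2\ge cK^{1/3}$ by (\ref{log}), and for large $K$ the $K$ doublings yield
\[
\|Q_T\|\ge\exp(-CK^{2/3})\,\|Q_1\| .
\]
Jensen's inequality and $n(1)\ge1/2$ give $S_1\ge\sqrt L\,\lambda n(1)/4\ge c\sqrt T$. By Lemma \ref{charge}, $\|Q_1\|\ge c\sqrt T$.

Let $F$ be the number of particles in cell $0$ that are alive at time $T$. Then $\|Q_T\|\le\|F\|/\kappa$ and $\E F=4\lambda Tn(T)$. By (\ref{var}) and the upper bound in (\ref{law}), $\E F^2\le CT$. H\"older's inequality gives
\[
\|F\|\le(\E F)^{1/2}(\E F^2)^{1/4}\le C\sqrt T\,\big(\sqrt T\,n(T)\big)^{1/2}.
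\]
Comparing the upper and lower bounds on $\|Q_T\|$, we obtain
\[
\sqrt T\,n(T)\ge\exp(-CK^{2/3}).
\]
Since $n$ is nonincreasing, (\ref{law}) follows for all large $t$ by taking $T\in[t,2t)$. For bounded $t\ge2$ it follows from $n(t)\ge1/(1+t)$ after enlarging $C$. This completes the proof of Theorem \ref{thm2}. \qed

\section*{Appendix B: Secondary collisions}

We return to the spheres. Call a cluster \emph{small} if it is a single sphere or a pair, and \emph{large} otherwise. Let $B(t)$ be the number of spheres in large clusters at time $t$, including withdrawn ones.

\begin{lemma}\label{large}
Under the hypotheses of Theorem \ref{thm1}, $\E B(t)\le Ce^{Ct^2}RN$.
\end{lemma}

The proof integrates over rigid translations of clusters, as in \cite{bgss}. We do this only for small clusters, so that no restriction to short times arises.

\subsection*{B.1 Preliminaries}

Let $\mu_\eps$ be the intensity of the points before conditioning. For $F\ge0$, the Mecke formula gives
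\begin{equation}\label{gnz}
\E\sum_{\substack{G\subset\xi\\|G|=k}}F(G,\xi\setminus G)
=\frac1{k!}\int\E\big[F(G,\xi)\,1\{G\cup\xi\text{ has no overlap}\}\big]\,\mu_\eps^k(dG).
\end{equation}
If no sphere of $G$ touches the rest before time $s$, then until $s$ the sets $G$ and $\xi\setminus G$ move as each would on its own.

Next, let two spheres follow prescribed Lipschitz paths $r_i,r_j$, and translate the first by $z$. Consider those $z$ for which they first touch at a time in a set $I$. They are covered by the map $(s,\omega)\mapsto r_j(s)-r_i(s)+\eps\omega$, where $s\in I$ and $\omega$ ranges over the hemisphere facing the relative velocity. Their volume is therefore at most
\begin{equation}\label{sweep}
\pi\eps^2\int_I|v_i-v_j|\,ds .
\end{equation}

Describe a small cluster $G$ by the initial position $z$ of one member and by a \emph{shape}. For a single sphere, the shape is its sign. For a pair, it is the collision time $s_G\in[0,t]$ and the impact parameter $\beta$, in units of $\eps$, with $|\beta|<1$. In these variables the intensity in (\ref{gnz}) is at most $\lambda\eps^{-2}dz\,d\nu$. Here $\nu$ gives mass one to each sign, and equals $ds_G\,d\beta/\pi$ on pairs. The pairs thus have total mass $t$.

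The spheres of an isolated pair always have speed one. They do not touch again before time $t$, since $L\ge4(1+t)$. Under $\nu$, each outgoing velocity is uniform on the unit sphere.

\subsection*{B.2 Entry into large clusters}

A small cluster $G$ can become part of a large one at time $s$ in three ways:
\begin{enumerate}
\item[(a)] It touches a sphere of a cluster that was already large.
\item[(b)] It touches another small cluster, and at least one of the two is a pair.
\item[(c)] It is a single sphere and touches only single spheres.
\end{enumerate}

In case (c) there are two touching single spheres $i,j$, one of which, say $j$, touches a third sphere at the same instant. Then $s$ is the first contact time of $j$ in $\xi\setminus\{i\}$. The initial positions of $i$ that produce contact exactly at this time form a null set. By (\ref{gnz}), case (c) has probability zero.

Let $N_a$ and $N_b$ count the contacts of types (a) and (b) up to time $t$. Then $B(t)\le2N_a+4N_b$ almost surely.

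\emph{Type (a).} Remove $G$ by (\ref{gnz}). The sphere $j$ that it touches already belongs to a large cluster in the remaining configuration. Apply (\ref{sweep}) to each member of $G$, integrating over all translations. Counted with their number of members, the shapes have mass $2+2t$. Since $2\pi\lambda=1$, we get
\[
\E N_a\le(1+t)\int_0^t\E\sum_j(1+|v_j(s)|)\,ds,
\]
where $j$ runs over the spheres present in large clusters at time $s$. Each cluster conserves energy and all initial speeds are one, so $\sum_j|v_j|^2\le B(s)$. By Cauchy--Schwarz,
\begin{equation}\label{Na}
\E N_a\le2(1+t)\int_0^t\E B(s)\,ds .
\end{equation}

\emph{Type (b).} Let $i\in G$ touch $j\in G'$ at time $s$, where $G'$ is a pair. Let $w_i,w_j$ be their transverse velocities just before $s$. If $G$ is a single sphere, then $w_i=0$ and we set $s_G=0$. Both spheres started in $\{|y|<R\}$, so
\[
|(s-s_G)w_i-(s-s_{G'})w_j|\le2R+\eps\le3R .
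\]
This confines $s$ to an interval of length at most $6R/|w_i-w_j|$, which depends only on the two shapes. Use (\ref{gnz}) for $G\cup G'$. Integrate the position of $G$ by (\ref{sweep}), and that of $G'$ over the cylinder. The result is
\[
\E N_b\le CRN\,t(1+t)\,\big(\E|w|^{-1}+\E|w-w'|^{-1}\big),
\]
where $w,w'$ are the transverse parts of independent uniform unit vectors.

The first mean equals $\pi/2$. The second is finite by Young's inequality, because the density $(2\pi)^{-1}(1-|w|^2)^{-1/2}$ and the kernel $|w|^{-1}1_{|w|<2}$ both lie in $L^{3/2}(\R^2)$.

Combining this with (\ref{Na}), we have for every $t'\le t$
\[
\E B(t')\le CRN(1+t)^2+4(1+t)\int_0^{t'}\E B(s)\,ds .
\]
As $\E B\le\E|\xi|<\infty$, Gronwall's inequality proves Lemma \ref{large}. \qed

\section*{Appendix C: From spheres to lanes}

We now prove Theorem \ref{thm1}. Multiply the transverse coordinates of the lane process by $\eps$. It then has density $\lambda\eps^{-2}$ for each sign, and interaction range $\eps$. Let $\eta_R$ be its restriction to the cylinder.

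A Poisson process conditioned on having no overlaps is stochastically dominated by the unconditioned one \cite{gk}. We may therefore couple the setups so that $\xi\subset\eta_R$. Formula (\ref{gnz}) with $k=1$ then gives
\[
\E|\eta_R\setminus\xi|\le N\cdot2\lambda\eps^{-2}\cdot\tfrac43\pi\eps^3=\tfrac43\eps N .
\]
We pass from $U(t)$ to the lane process in four steps, each an application of Lemma \ref{stab}.

\begin{enumerate}
\item Consider two opposite particles of $\xi$ with meeting time $\tau$ and transverse distance $\eps|\beta|<\eps$. In free motion, their spheres touch at the \emph{contact time} $\tau-\frac\eps2\sqrt{1-|\beta|^2}>0$. The set of untouched spheres follows the annihilation rule on $\xi$ with these contact times. The only extra removals occur when an untouched sphere is hit by one that has collided before. Each such sphere enters a large cluster, so dropping the extra removals changes the count by at most $B(t)$.

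\item Let $Y$ be the set of particles of $\xi$ that have a meeting time in $[t,t+\eps]$, or two meeting times in $[0,t+\eps]$ at distance at most $\eps$. Meetings occur at rate at most one in $\eta_R$, so $\E|Y|\le(t+2)\eps N$.

On $\xi\setminus Y$, contact times and meeting times select the same pairs up to time $t$. They also order any two pairs with a common particle in the same way. The two rules therefore have the same outcome on $\xi\setminus Y$. On $\xi$ their outcomes differ by at most $2|Y|$ particles.

\item Replacing $\xi$ by $\eta_R$ changes the count by at most $|\eta_R\setminus\xi|$.

\item Seen inside the cylinder, the full lane process is the process on $\eta_R$ with extra removals caused by partners outside. These affect only particles with $|y|>R-\eps$, whose mean number is at most $2\eps N/R$.
\end{enumerate}

Finally, the number of particles of the full lane process that are alive in the cylinder at time $t$ has mean $Nn(t)$. By (\ref{var}) its variance is at most $N$. Altogether,
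\[
\E\left|\frac{U(t)}N-n(t)\right|\le\frac{\E B(t)}N+2(t+2)\eps+\frac43\eps+\frac{2\eps}R+\frac1{\sqrt N}.
\]
Since $N^{-1/2}\le\eps/R$ and $\eps\le\eps/R$, Lemma \ref{large} completes the proof. \qed

\end{document}
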